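\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\grp}[1]{\par\smallskip\noindent\fbox{#1}:}

\numberwithin{equation}{section}

\begin{document}

\title[Sextic torsion of rational elliptic curves by hand]{Torsion of rational elliptic curves over sextic fields: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, without machine computation, of the classification of the torsion groups that elliptic curves over $\Q$ can acquire over number fields of degree six.
\end{abstract}

\maketitle

\section{Introduction}

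For an elliptic curve $E$ over a number field $K$, the group $E(K)$ is finitely generated by the Mordell--Weil theorem. Its torsion subgroup $E(K)_{tors}$ therefore has the form $C_m\oplus C_n$ with $m\mid n$, where $C_n=\Z/n\Z$. Two sets record the groups that occur in a given degree $d$.
\begin{enumerate}
\item $\Phi(d)$ consists of the groups $E(K)_{tors}$, up to isomorphism, with $[K:\Q]=d$.
\item $\Phi_\Q(d)$ is the subset obtained by requiring $E$ to be defined over $\Q$.
\end{enumerate}

Mazur \cite{Maz1} found $\Phi(1)$, and Kenku, Momose and Kamienny \cite{KM,Kam} found $\Phi(2)$. The sets $\Phi_\Q(2)$ and $\Phi_\Q(3)$ are due to Najman \cite{Naj2}. Daniels and Gonz\'alez-Jim\'enez \cite{DGJ} conjectured a description of $\Phi_\Q(6)$ and proved part of it. Gu\v{z}vi\'c \cite[Theorem 1.1]{Guz} proved the conjecture apart from the possible occurrence of $C_3\oplus C_{18}$, and Ad\v{z}aga and Gu\v{z}vi\'c \cite{AG} have since excluded that group. A recent preprint of Najman \cite{Naj3} determines all of $\Phi(6)$.

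We give a new proof of Gu\v{z}vi\'c's theorem, in the sharp form of \cite{AG}.

\begin{theorem}\label{main}
If $E$ is an elliptic curve over $\Q$ and $[K:\Q]=6$, then
\[
E(K)_{tors}\cong
\begin{cases}
C_m, & m=1,\dots,10,\ 12,\dots,16,\ 18,\ 21,\ 30,\\
C_2\oplus C_{2m}, & m=1,\dots,7,\ 9,\\
C_3\oplus C_{3m}, & m=1,\dots,4,\\
C_4\oplus C_{4m}, & m=1,3,\\
C_6\oplus C_6.
\end{cases}
\]
\end{theorem}

Every group on this list is known to occur; see \cite[Theorem 1 and Remark 1]{DGJ}.

The proof in \cite{Guz} uses the classifications of mod $p$ and $2$-adic Galois images \cite{Zyw,RZB}, of the degrees of points of prime order \cite{GJN}, of torsion on CM curves \cite{CCRS}, and of torsion over the compositum of all cubic fields \cite{DLNS}. It adds computer searches through matrix groups, factorisations of division polynomials and Chabauty's method. The paper \cite{AG} also needs the classification of $3$-adic images, and \cite{Naj3} rests on extensive computations with modular curves.

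None of this is used here, nor are the sets $\Phi_\Q(2)$ and $\Phi_\Q(3)$. Our deep inputs are $\Phi(1)$, $\Phi(2)$ and the Mazur--Kenku theorem on rational isogenies, on which the proof in \cite{Guz} also depends. Curves with CM need no separate treatment. The tables of Galois images are replaced by Lemma \ref{orbit}, which follows a single matrix as it permutes the at most six conjugates of a torsion point. Curves of higher genus are avoided by comparing valuations of discriminants. This reduces the hardest cases, $C_{27}$, $C_{28}$, $C_{36}$ and $C_3\oplus C_{18}$, to the equations $x^3+y^3=z^3$ and $x^4\pm y^4=z^2$. Three short $2$-descents complete the Diophantine part of the argument.

Several ideas come from earlier work. The general plan, which is to turn torsion points into rational isogenies and then compare subfields of $K$, is that of \cite{Naj2,DLNS,DGJ,Guz}. Lemma \ref{orbit} starts from an observation in \cite[Theorem 4.1]{GJN}: independent conjugates of a torsion point force roots of unity into the Galois closure of $K$. Other attributions are given where they apply.

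\section{Notation and preliminary results}

\begin{theorem}[Mazur \cite{Maz1}]\label{mazur}
A rational torsion point on an elliptic curve over $\Q$ has order at most $10$ or equal to $12$.
\end{theorem}

\begin{theorem}[Kenku, Momose \cite{KM}, Kamienny \cite{Kam}]\label{quad}
The set $\Phi(2)$ consists of the groups $C_m$ with $m\le16$ or $m=18$, the groups $C_2\oplus C_{2m}$ with $m\le 6$, and $C_3\oplus C_3$, $C_3\oplus C_6$, $C_4\oplus C_4$.
\end{theorem}

By an \emph{$n$-isogeny} we mean a cyclic isogeny of degree $n$ defined over $\Q$.

\begin{theorem}[Mazur \cite{Maz2}, Kenku \cite{Ken}; see {\cite[Table 4]{LR}}]\label{isog}
If $E/\Q$ has an $n$-isogeny, then $n\le19$ or $n\in\{21,25,27,37,43,67,163\}$. For $n\in\{19,27,37,43,67,163\}$ the invariant $j(E)$ is an integer. For $n\in\{15,21\}$ its denominator is $2^e$, where $e$ is a positive divisor of $n$.
\end{theorem}

\begin{theorem}[Fermat, Euler, Gauss; see {\cite[Ch.~4]{Mor}, \cite[\S13.4]{HW}}]\label{fermat}
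The equations $x^4\pm y^4=z^2$ have no solution in nonzero integers. The equation $x^3+y^3=z^3$ has no solution in nonzero elements of $\Q(\sqrt{-3})$.
\end{theorem}

We write $j$ and $\Delta$ for the $j$-invariant and the discriminant of $E$, and $E^d$ for the quadratic twist by $d$. Changing the model or twisting multiplies $\Delta$ by a sixth power. The notation $x\sim y$ means that $x/y$ is the cube of a nonzero rational number. A \emph{pure cubic field} is a cubic field $L=\Q(\theta^{1/3})$ with $\theta\in\Q$. Its Galois closure is $L(\sqrt{-3})$. By Kummer theory, $x\in\Q^\times$ is a cube in $L(\sqrt{-3})$ if and only if $x\sim1$ or $x\sim\theta^{\pm1}$.

\subsection*{The Galois action on torsion points}
Let $G_k$ be the absolute Galois group of $k$, and let $G_E(n)$ be the image of $G_\Q$ in $\Aut(E[n])$. The determinant is the cyclotomic character, so it maps $G_E(n)$ onto $(\Z/n\Z)^\times$. A finite subgroup of $E(\overline\Q)$ is \emph{defined over $k$} if $G_k$ preserves it, and \emph{stable} if it is defined over $\Q$. A \emph{line} is a subgroup of prime order. We use the following facts freely.
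\begin{itemize}
\item If $P$ has order $n$ and $\gen P$ is defined over $k$, then $k(P)/k$ is abelian of degree dividing $\varphi(n)$.
\item If $P\in E(\Q(\sqrt d))$ has odd prime power order and conjugate $\bar P$, then one of $P\pm\bar P$ has the same order. So $E$ or $E^d$ has a rational point of that order.
\item If $Y,Z$ are stable cyclic subgroups of orders $m,n$ with $Y\cap Z=0$, then $E/Y\to E\to E/Z$ is an $mn$-isogeny. The same holds over any number field.
\end{itemize}

\subsection*{Reduction at a prime}
Let $\ell$ be a prime, and let $\sigma_\ell$ be any lift of Frobenius to a decomposition group at $\ell$. Let $n$ be prime to $\ell$.

If $v_\ell(j)=-e<0$, then over $\Q_\ell$ the curve $E$ is a quadratic twist of a Tate curve \cite[Ch.~V]{Sil}. Up to a sign character independent of $n$, inertia acts on $E[n]$ through the group generated by $\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$, and $\sigma_\ell$ has trace $1+\ell$. Moreover $v_\ell(\Delta)\equiv e\pmod 6$, and an isogeny of prime degree $p$ multiplies or divides $e$ by $p$.

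If $v_\ell(j)\ge0$, then $\sigma_\ell$ has characteristic polynomial $X^2-aX+\ell$ on $E[n]$, for an integer $a$ independent of $n$ with $|a|\le2\sqrt\ell$. The kernel of the action of inertia on $E[n]$ is the same for all such $n\ge3$, and the action is trivial exactly when $E$ has good reduction \cite[\S\S1--2]{ST}.

\begin{lemma}\label{frob}
Suppose that $v_2(j)\ge0$ and that $\sigma_2^6$ fixes a point $P$ of odd order $n$. Then $n$ divides $7$, $9$ or $65$.
\end{lemma}

\begin{proof}
If $a=0$, then $\sigma_2^6$ acts as $-8$, so $9P=0$. Otherwise $P$ is killed by $\det(\sigma_2^6-1)=81-(a^3-6a)^2$, which is $56$ for $a=\pm1$ and $65$ for $a=\pm2$.
\end{proof}

\subsection*{Discriminants}
Let $Z\subset E[3]$ be a line defined over a number field $k$, and let $\Delta'$ be the discriminant of $E/Z$. After a quadratic twist over $k$, the curve $E$ has an equation $y^2+axy+by=x^3$ with $Z=\gen{(0,0)}$. By V\'elu's formulas, $E/Z$ is then $y^2+axy+by=x^3-5abx-(a^3+7b)b$, and
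\begin{equation}\label{three}
c_4(E)=a^4-24ab,\qquad \Delta=b^3(a^3-27b),\qquad \Delta'=b(a^3-27b)^3.
\end{equation}
Part (b) of the next lemma is the classical link between $X_0(27)$ and the Fermat cubic.

\begin{lemma}\label{cubes}
\textup{(a)} The group $G_k$ permutes the three lines of $E[3]$ other than $Z$ as it permutes the cube roots of $\Delta$.

\textup{(b)} If $k\subseteq\Q(\sqrt{-3})$ and both $\Delta$ and $\Delta'$ are cubes in $k$, then $j=0$.
\end{lemma}

\begin{proof}
The cube roots of $\Delta$ correspond equivariantly to the partitions of the four lines into two pairs \cite[\S5.3]{Ser}. Such a partition is determined by the partner of $Z$, which gives (a). In (b), both $a^3-27b$ and $27b$ are nonzero cubes by \eqref{three}, and their sum is $a^3$. So $a=0$ by Theorem \ref{fermat}.
\end{proof}

\begin{lemma}\label{tate}
Let $R\in E(\Q)$ have order $N\in\{7,9\}$. There are coprime integers $r,s$ with $rs(r-s)\ne0$ such that, for every prime $\ell$ with $m=v_\ell(rs(r-s))>0$,
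\[
v_\ell(j(E))=-Nm\qquad\text{and}\qquad v_\ell(j(E/\gen R))=-m.
\]
\end{lemma}

\begin{proof}
By \cite[Table 3]{Kub} we may write $E$ as $y^2+(1-c)xy-by=x^3-bx^2$ with $R=(0,0)$, where for some rational $t\ne0,1$
\begin{align*}
N=7:\quad &c=t(t-1),\quad b=ct,\quad \Delta=t^7(t-1)^7(t^3-8t^2+5t+1),\\
N=9:\quad &c=t^2(t-1),\quad b=c(t^2-t+1),\\
&\Delta=t^9(t-1)^9(t^2-t+1)^3(t^3-6t^2+3t+1).
\end{align*}
Write $t=r/s$ in lowest terms, and put $u=s^2$ for $N=7$ and $u=s^3$ for $N=9$. Rescaling gives an integral model with $a_1=u(1-c)$, $a_2=-u^2b$ and $a_3=-u^3b$. The prime $\ell$ divides $a_2$ and $a_3$ but not $a_1$. The new discriminant is $(rs(r-s))^N$ times an integer prime to $\ell$. So the reduction is split multiplicative, and $E(\Q_\ell)=\Q_\ell^\times/q^\Z$ with $v_\ell(q)=Nm$.

Both $R$ and $3R=(u^2c,u^3(b-c))$ reduce to the node, so $R$ has order $N$ in the component group. The preimage of $\gen R$ in $\Q_\ell^\times$ is therefore generated by one element of valuation $m$. This element is the Tate parameter of $E/\gen R$.
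\end{proof}

The next lemma is routine, and we claim no novelty for it. Part (c) is contained in \cite{Naj1}.

\begin{lemma}\label{descent}
Let $E$ be an elliptic curve over $\Q$.
\begin{itemize}
\item[(a)] If $E$ has a rational point of order $5$, then $-\Delta$ is not a square.
\item[(b)] If $E$ has a $13$-isogeny, then $\Delta$ is not a square.
\item[(c)] $E(\Q(\sqrt{-3}))$ does not contain $C_2\oplus C_{12}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A_1,A_2,A_3$ be the curves $y^2=x(x^2+ax+b)$ with $(a,b)=(11,-1)$, $(6,13)$, $(-15,36)$. We first show that they have rank $0$. Let $S(a,b)$ be the set of squarefree divisors $d$ of $b$, of either sign, for which $du^4+au^2v^2+(b/d)v^4$ is a square for some coprime integers $u,v$. It is a group modulo squares, and the rank $\rho$ satisfies $2^{\rho+2}=|S(a,b)|\,|S(-2a,a^2-4b)|$ by \cite[Ch.~III]{SiT}. So it suffices to show that each of the six groups has order at most $2$.

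We have $S(11,-1)\subseteq\{\pm1\}$. Positivity gives $S(-22,125)\subseteq\{1,5\}$ and $S(6,13)\subseteq\{1,13\}$. Each of the other three lies in a group of order $4$ and misses an element of it.
\begin{itemize}
\item $S(-12,-16)\subseteq\{\pm1,\pm2\}$ misses $2$, since $2u^4-12u^2v^2-8v^4$ has $2$-adic valuation $1$ or $3$.
\item $S(-15,36)\subseteq\{1,2,3,6\}$ misses $2$, since $2u^4-15u^2v^2+18v^4$ is $2$ modulo $3$ or $18$ modulo $27$.
\item $S(30,81)\subseteq\{\pm1,\pm3\}$ misses $-1$, since $-u^4+30u^2v^2-81v^4$ is $-1$ modulo $3$, or has $3$-adic valuation $3$, or is $-81$ modulo $243$.
\end{itemize}
The curves $A_1$ and $A_2$ have good reduction at $3$, with $2$ and $4$ points over $\F_3$. On $A_2$ the only rational point of order $2$ is $(0,0)$, and it is not a double because $13$ is not a square. So neither curve has an affine rational point with $x\ne0$.

(a) Here $E$ is $y^2+(1-t)xy-ty=x^3-tx^2$, with $\Delta=t^5(t^2-11t-1)$. If $-\Delta$ were a square, $A_1$ would have a rational point with $x=-t\ne0$.

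(b) By Fricke's parametrisation of $X_0(13)$ (see \cite[Table 3]{LR}), there is $h\in\Q^\times$ with $j=(h^2+5h+13)(h^4+7h^3+20h^2+19h+1)^3/h$. Equivalently,
\[
c_6^2/\Delta=j-1728=(h^2+6h+13)(h^6+10h^5+46h^4+108h^3+122h^2+38h-1)^2/h.
\]
The sextic has no rational root. If $\Delta$ were a square, $A_2$ would have a rational point with $x=h$.

(c) Such a subgroup gives a noncuspidal $\Q(\sqrt{-3})$-point on $X_0(24)$. This is the curve $y^2=x(x+1)(x+4)$, and it has eight rational cusps \cite{Lig}. It has rank $0$ over $\Q$ by Theorem \ref{isog}, and its twist by $-3$ is $A_3$. So $X_0(24)(\Q(\sqrt{-3}))$ is finite. As $7$ splits in $\Q(\sqrt{-3})$, this group injects into $X_0(24)(\F_7)$, which has eight elements. Hence it consists of cusps.
\end{proof}

\section{Determination of $\Phi_\Q(6)$}

Fix $E/\Q$ and a sextic field $K$. Put $T=E(K)_{tors}$, and let $T_p$ be its $p$-primary part. The number of conjugates of any point of $T$ divides $6$. Since $4\nmid6$, the field $K$ has a largest subfield of degree at most $2$, which we call $F$. We first describe the points of prime power order in $T$, and then exclude the groups missing from Theorem \ref{main}.

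\begin{lemma}\label{fields}
All cubic subfields of $K$ are isomorphic. If $K$ has a non-Galois cubic subfield, then every stable cyclic subgroup of $T$ lies in $E(F)$.
\end{lemma}

\begin{proof}
Let $L\ne L'$ be cubic subfields. The minimal polynomial of a generator of $L'$ has a quadratic factor over $L$, hence also a root in $L$. This proves the first claim. A stable cyclic subgroup of $T$ generates an abelian subfield of $K$, and an abelian field of degree $3$ or $6$ contains a Galois cubic field. This proves the second.
\end{proof}

\begin{lemma}\label{orbit}
Let $n$ be $9$ or a prime $\ge5$, and suppose that the conjugates of a point $P\in T$ generate $E[n]$. Then $n\in\{7,9\}$. In a suitable basis, $P=(1,1)$ and its conjugates are the six points
\[
g^iP=(\alpha^i,(-\beta)^i),\qquad\text{where } g=\diag(\alpha,-\beta)\in G_E(n),\quad \alpha^3=\beta^3=1.
\]
Either $\alpha=\beta\ne1$, or exactly one of $\alpha,\beta$ equals $1$.
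\end{lemma}

\begin{proof}
The group $G_E(n)$ acts faithfully on the set $\Omega$ of conjugates of $P$. It thus embeds in $S_6$, and its elements have order at most $6$. Choose $g\in G_E(n)$ whose determinant generates $(\Z/n\Z)^\times$. The order of $g$ is a multiple of $\varphi(n)$, so $n\in\{5,7,9\}$ and the order equals $\varphi(n)$. The involution $h=g^{\varphi(n)/2}$ has determinant $-1$. Choose a basis in which $h=\diag(1,-1)$. Then $g$ is diagonal, because it commutes with $h$.

We claim that some point of $\Omega$ has two unit coordinates. Otherwise, modulo the prime dividing $n$, the set $\Omega$ lies over the two axes. By transitivity, each axis has $|\Omega|/2$ points over it, and this number is odd. But $h$ acts without fixed points on those over the second axis. This proves the claim, and after scaling the basis we have $(1,1)\in\Omega$.

Let $n=5$. The ratio of the eigenvalues of $g$ is a nonsquare, so it has order $4$. The $\gen g$-orbit of $(1,1)$ therefore has one point on each of the four lines other than the axes. The two remaining points of $\Omega$ are fixed by $g^2=h$, so both lie on the first axis. This contradicts transitivity.

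So $n\in\{7,9\}$, and the $\gen g$-orbit of $(1,1)$ has six points and equals $\Omega$. We may rescale so that $P=(1,1)$. From $g^3=h$ we get $g=\diag(\alpha,-\beta)$ with $\alpha^3=\beta^3=1$. Finally $\alpha\beta\ne1$, since $\det g$ has order $6$.
\end{proof}

The curves in the next lemma are known explicitly (see \cite{Sut} and \cite[Lemma 5]{DGJ}), but we do not need to identify them.

\begin{lemma}\label{seven}
Let $P\in T$ have prime order $p\ge5$, and suppose that $\gen P$ is not stable. Then $p=7$, the curve $E$ has no $7$-isogeny, and $T$ embeds in $C_2\oplus C_{14}$ or in $C_{21}$.
\end{lemma}

\begin{proof}
Lemma \ref{orbit} applies and gives $p=7$. The two axes are not both stable, since there is no $49$-isogeny. Suppose that $\alpha\ne\beta$. Then $-\beta/\alpha$ has order $6$, so the conjugates of $P$ span the six lines other than the axes. Hence $G_E(7)$ permutes the axes. It cannot interchange them, because the first coordinates of the conjugates take $1$ or $3$ values, while the second coordinates take $2$ or $6$. This is a contradiction.

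So $\alpha=\beta$, and the conjugates of $P$ form the set $\mu_3P\cup\mu_3gP$, where $\mu_3=\{1,2,4\}$. In the basis $P,gP$, the group $G_E(7)$ lies in the group $W$ of monomial matrices with nonzero entries in $\mu_3$. This group has order $18$ and exponent $6$. As $G_E(7)\ne\gen g$, we have $G_E(7)=W$. In particular there is no stable line in $E[7]$.

The diagonal subgroup of $W$ is its only subgroup of index $2$, and consists of the elements with square determinant. It is also the only group strictly between $W$ and the stabiliser of $P$. Hence $K=\Q(P)$ has no subfields other than $\Q$, $F=\Q(\sqrt{-7})$ and $K$. Its Galois closure $\Q(E[7])$ has degree $18$ and does not contain $\sqrt{-3}$.

Let $\ell\in\{3,5\}$. Since $\ell$ is a nonsquare modulo $7$, the element $\sigma_\ell$ has trace $0$ on $E[7]$. As $7\nmid1+\ell$, this forces $v_\ell(j)\ge0$. Then $7\mid a$ and $|a|\le2\sqrt\ell$, so $a=0$. Thus $\sigma_\ell^2$ acts as $-\ell$ on torsion of order prime to $\ell$. But $\sigma_\ell^6$ fixes $K$, so $\ell^3+1$ kills the prime-to-$\ell$ part of $T$. The two values are $28$ and $126$, and it follows that $14$ kills the prime-to-$3$ part of $T$. As $E[7]\not\subseteq T$, that part embeds in $C_2\oplus C_{14}$.

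Now suppose that $T_3\ne0$. By the Weil pairing, the $3$-primary torsion over $\Q(E[7])$ is cyclic. So $T_3$ is cyclic and stable, and it lies in $E(F)$ because $K$ is not Galois. Then $\sigma_5^2$ acts on $T_3$ both trivially and as $-5$, so $T_3\cong C_3$.

It remains to show that $T_2=0$ in this case. Otherwise $E$ has a rational point of order $2$, since $K$ has no cubic subfield. Inertia at $3$ then acts on $E[4]$ through a $2$-group. On $E[7]$ it acts with determinant $1$, hence through a $3$-group. So $E$ has good reduction at $3$, and this reduction is supersingular because $a=0$. Then $E[3]$ is irreducible \cite[\S1.11]{Ser}, although $T_3$ is stable.
\end{proof}

The groups in Lemma \ref{seven} are on the list of Theorem \ref{main}, and they contain none of the groups excluded below. So \emph{we assume from now on that every line of order $p\ge5$ in $T$ is stable.}

Part (b) of the next lemma describes by hand a family that appears as $X_{20}$ in \cite{RZB,DGJ}.

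\begin{lemma}\label{two}
\textup{(a)} Suppose that $E(\Q)[2]\ne0$. Then $T_2\subseteq E(F)$. If $T$ has a point of order $4$, then $E$ or a $2$-isogenous curve has a $4$-isogeny.

\textup{(b)} Suppose that $E(\Q)[2]=0$ and that $T$ has a point of order $4$. Then $T$ has no point of order $8$, the number $-\Delta$ is a square, and every element of $G_\Q$ that is trivial on $E[2]$ is scalar on $E[4]$.
\end{lemma}

\begin{proof}
We begin with a remark. Let $k'/k$ have degree at most $2$, with Galois group $\gen\tau$. Let $P\in E(k')$ have order $4$ or $8$, and suppose that $E(k)[2]$ is the subgroup of order $2$ of $\gen P$. Then $\gen P$ is defined over $k$. Indeed, by induction on the order, $\tau(2P)=2uP$ with $u$ odd. The point $Q=\tau P-uP$ lies in $E[2]$, and $\tau Q=(1-u^2)P-uQ=Q$. So $Q\in E(k)[2]\subset\gen P$.

(a) Each $G_E(2^i)$ is a $2$-group, so the points of $T_2$ have degree at most $2$. Let $P\in E(F)$ have order $4$. If all of $E[2]$ is rational, two of its lines give a $4$-isogeny. If $2P$ is not rational, then $P+\bar P$ is a rational point of order $4$. In the remaining case $\gen P$ is stable by the remark.

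(b) Let $P\in T$ have order $n\in\{4,8\}$. Write $E$ as $y^2=(x-e_1)(x-e_2)(x-e_3)$ with $\frac n2P=(e_1,0)$. The field $L=\Q(e_1)$ is cubic. Suppose that it is Galois, and hence totally real. As $(e_1,0)\in2E(K)$, both $e_1-e_2$ and $e_1-e_3$ are squares in $K$. Since $[K:L]=2$, one of them or their product is a square in $L$. But both are negative in the real embedding that makes $e_1$ the smallest root, and their product is negative in the one that makes $e_1$ the middle root.

So $L$ is not Galois, and $\gen P$ is defined over $L$ by the remark. Its three conjugates contain different points of order $2$, so any two of them are complementary in $E[n]$. An element of $G_\Q$ that is trivial on $E[2]$ preserves all three, and is therefore a scalar on $E[n]$. Its determinant is an odd square, which is $1$ modulo $n$. Thus $\Q(\zeta_n)\subseteq\Q(E[2])$. The largest abelian subfield of $\Q(E[2])$ is $\Q(\sqrt\Delta)$, so $n=4$ and $\Q(\sqrt\Delta)=\Q(i)$.
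\end{proof}

\begin{lemma}\label{ord3}
If $T$ has a point $P$ of order $3$, then there is a stable line $Z\subset E[3]$. Moreover, $E$ or $E/Z$ has a stable line of order $3$ consisting of $F$-rational points.
\end{lemma}

\begin{proof}
The line $\gen P$ has $1$, $2$ or $3$ conjugates. If it has three, the fourth line is stable. If it has two, then so does $P$, because $4\nmid6$. The sum of these two points is then a rational point of order $3$. So $Z$ exists in every case. Either $P$ generates $Z$, or its image in $E/Z$ generates the stable line $E[3]/Z$. The points of a stable line of order $3$ have degree at most $2$.
\end{proof}

\begin{lemma}\label{nine}
Let $P\in T$ have order $n\in\{9,27\}$. Then $\gen{3P}$ is stable. Let $\Delta'$ be the discriminant of $E'=E/\gen{3P}$.
\begin{itemize}
\item[(i)] If $\Delta'\sim1$, then $\gen P$ is defined over $\Q(\sqrt{-3})$, and $3P$ lies in a stable cyclic subgroup of order $n$.
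\item[(ii)] If $\Delta'\not\sim1$, then $K$ contains a pure cubic field $L$ generated by a cube root of $\Delta'$. After a quadratic twist, $P\in E(L)$ and $E[3]\subseteq E(L(\sqrt{-3}))$. In particular, $\Delta\sim1$ or $\Delta\sim(\Delta')^{\pm1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=9$, and suppose that $\gen{3P}$ is not stable. Then the conjugates of $P$ generate $E[9]$, and Lemma \ref{orbit} describes them. The conjugates of $3P$ are the two points $(3,\pm3)$, which span $E[3]$. So $F=\Q(E[3])=\Q(\sqrt{-3})$, and $G_F$ permutes the points $g^iP$ without changing the parity of $i$. If $\alpha=\beta$, it follows that $\gen P$ is defined over $F$. If $\alpha$ or $\beta$ is $1$, the corresponding coordinate function on $E[9]$ is $G_F$-invariant, and its kernel is defined over $F$.

In both cases some cyclic group $Y$ of order $9$ is defined over $F$. Each of $E$ and $E/3Y$ then has two lines of order $3$ defined over $F$. By Lemma \ref{cubes}, their discriminants are cubes in $F$, and $j=0$. So $E$ has an automorphism $\omega$ of order $3$ defined over $F$. The only line of $E[3]$ preserved by $\omega$ is $\ker(1-\omega)$, and this line is stable. Hence $P$ and $\omega P$ generate $E[9]$, and $E[9]\subseteq T$. This gives $|G_E(9)|\le6$, so $G_E(9)=\gen g$ is diagonal. We obtain an $81$-isogeny, which is impossible.

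For $n=27$, apply the case just proved to $3P$, and then to the image of $P$ in $E/\gen{9P}$. Again $\gen{3P}$ is stable.

The three cyclic groups of order $n$ containing $3P$ correspond to the lines of $E'[3]$ other than the image of $E[3]$. By Lemma \ref{cubes}(a) they are permuted like the cube roots of $\Delta'$. This proves (i), and shows in case (ii) that the field of definition of $\gen P$ is a field $L\subset K$ of the stated form.

Since $[K:L]=2$, the group $G_L$ acts on $\gen P$ by $\pm1$. This action is the restriction of the character by which $G_\Q$ acts on $\gen{\frac n3P}$. After twisting by that character, $P\in E(L)$. Then $P$ and another of its conjugates generate $\gen P+E[3]$, and both are rational over $L(\sqrt{-3})$. So $\Delta$ is a cube in that field.
\end{proof}

\begin{lemma}\label{four}
Suppose that $T$ has a point of order $4$ and a point $P$ of order $n\in\{5,7,9\}$. Then $E(\Q)[2]\ne0$, and $E$ has no $n$-isogeny.
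\end{lemma}

\begin{proof}
The second claim follows from the first by Lemma \ref{two}(a), since there is no $4n$-isogeny. So suppose that $E(\Q)[2]=0$. By Lemmas \ref{two}(b) and \ref{fields}, the field $K$ has cubic subfields, and all of them have discriminant $-1$ modulo squares. None of them is pure, and none becomes Galois over $\Q(\sqrt{-3})$.

The group $\gen P$ is defined over $\Q(\sqrt{-3})$. For $n=5,7$ it is stable, and for $n=9$ we are in case (i) of Lemma \ref{nine}. Hence $\Q(\sqrt{-3},P)$ is abelian over $\Q(\sqrt{-3})$, and $\Q(P)$ contains no cubic field. Thus $P\in E(F)$. The last two conclusions of Lemma \ref{two}(b) are unchanged by twisting, so we may assume that $E$ has a rational point of order $n$. For $n=5$ this contradicts Lemma \ref{descent}(a).

For $n=7,9$, take $r,s,\ell,m$ as in Lemma \ref{tate}. As $-\Delta$ is a square, $m$ is even. If $\ell$ is odd, some element of inertia acts on $E[4]$ as $\pm\left(\begin{smallmatrix}1&nm\\0&1\end{smallmatrix}\right)$. It is trivial on $E[2]$, hence scalar, and so $4\mid m$. Now $r$, $s$ and $r-s$ are pairwise coprime. Up to sign, the two odd ones are therefore fourth powers and the even one is a square. This contradicts Theorem \ref{fermat}.
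\end{proof}

\begin{theorem}\label{cyclic}
The group $T$ has no point of prime order $p=11$ or $p\ge17$, and no point of order
\[
20,\ 24,\ 25,\ 26,\ 27,\ 28,\ 32,\ 35,\ 39,\ 42,\ 45,\ 49,\ 63,\ 65,\ 91\ \text{or}\ 169.
\]
\end{theorem}

\begin{proof}
In each case we suppose that $T$ contains the group named.

\grp{$C_p$, $p=11$ or $p\ge17$}
A generator $P$ spans a stable line. For $p=11,17$, the degree of $P$ divides $\gcd(6,p-1)=2$. Then a twist of $E$ has a rational point of order $p$, contrary to Theorem \ref{mazur}. For $p\ge19$, Theorem \ref{isog} gives $j\in\Z$. As $\Q(P)$ is Galois of degree dividing $6$, the element $\sigma_2^6$ fixes $P$. This contradicts Lemma \ref{frob}.

\grp{$C_{25}$, $C_{49}$, $C_{169}$}
Let $P$ have order $p^2$. The curve $E/\gen{pP}$ has a $p$-isogeny, so by Lemma \ref{seven} the image of $P$ on it spans a stable line. Thus $\gen P$ is stable, and $p=5$ by Theorem \ref{isog}. The degree of $P$ divides $\gcd(6,20)=2$, and Theorem \ref{mazur} is contradicted as before.

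\grp{$C_{35}$, $C_{39}$, $C_{65}$, $C_{91}$}
By Lemma \ref{ord3} and our standing assumption, $E$ has a $p$-isogeny for every odd prime $p$ dividing $|T|$. Now apply Theorem \ref{isog}.

\grp{$C_{20}$, $C_{28}$}
The curve $E$ has a $5$-isogeny or a $7$-isogeny, contrary to Lemma \ref{four}.

\grp{$C_{24}$, $C_{32}$}
As $T$ has a point of order $8$, Lemma \ref{two} gives $T_2\subseteq E(F)$. With Lemma \ref{ord3}, we obtain an $F$-rational point of order $24$ or $32$ on $E$ or on a $3$-isogenous curve. This contradicts Theorem \ref{quad}.

\grp{$C_{26}$}
There is no $26$-isogeny, so a point of order $2$ in $T$ generates a cubic field. This field is not Galois, by Lemma \ref{descent}(b). By Lemma \ref{fields}, $E(F)$ has a point of order $13$. Then a twist of $E$ contradicts Theorem \ref{mazur}.

\grp{$C_{27}$}
Let $P$ have order $27$. In case (i) of Lemma \ref{nine}, the curve $E$ has a $27$-isogeny, so $j\in\Z$. The group $\gen P$ is defined over $K\cap\Q(\sqrt{-3})\subseteq F$. So $F(P)/F$ is Galois of degree dividing $[K:F]$, and $\sigma_2^6$ fixes $P$. This contradicts Lemma \ref{frob}.

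In case (ii), twist so that $P\in E(L)$. The point $R=3P$ generates a Galois subfield of $L$, so it is rational. Take $r,s$ as in Lemma \ref{tate}. Since $rs(r-s)$ is even, $v_2(j)<0$. If $\Delta\sim1$, then a second stable line of $E[3]$, together with $\gen R$, gives a $27$-isogeny between curves with nonintegral $j$-invariants. This is impossible, so $\Delta\sim(\Delta')^{\pm1}$. For $\ell$ and $m$ as in Lemma \ref{tate}, comparing valuations gives $9m\equiv\pm m\pmod3$, so $3\mid m$. Hence $r$, $s$ and $r-s$ are cubes, contrary to Theorem \ref{fermat}.

\grp{$C_{45}$, $C_{63}$}
Let $p=5$ or $7$ respectively, and apply Lemma \ref{nine} to a point of order $9$. Neither $\Delta$ nor $\Delta'$ is a cube, since either would give a $9p$-isogeny. So $\Delta\sim(\Delta')^{\pm1}$. Both $E$ and $E'$ have a $3p$-isogeny. By Theorem \ref{isog}, the numbers $-v_2(j(E))$ and $-v_2(j(E'))$ are positive divisors of $3p$, and one is three times the other. So exactly one of $v_2(\Delta)$ and $v_2(\Delta')$ is divisible by $3$, a contradiction.

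\grp{$C_{42}$}
For later use, suppose more generally that $C_{6p}\subseteq T$ with $p\in\{5,7\}$. By Lemma \ref{ord3}, after a $3$-isogeny we may assume that $T$ contains a stable cyclic group $Y$ of order $3p$. This does not change $T_2$. There is no $6p$-isogeny, so a point of order $2$ in $T$ generates a cubic field. By Theorem \ref{isog}, $v_2(j)$ is negative and odd. So $v_2(\Delta)$ is odd, and the cubic field is not Galois. Lemma \ref{fields} now gives $Y\subseteq E(F)$. For $p=7$ this contradicts Theorem \ref{quad}.
\end{proof}

\begin{theorem}\label{noncyclic}
The group $T$ does not contain $C_p\oplus C_p$ for a prime $p\ge5$. Nor does it contain $C_9\oplus C_9$, $C_2\oplus C_{16}$, $C_4\oplus C_8$, $C_6\oplus C_{12}$, $C_2\oplus C_{30}$, $C_3\oplus C_{15}$ or $C_3\oplus C_{21}$.
\end{theorem}

\begin{proof}
We again argue by contradiction.

\grp{$C_p\oplus C_p$, $C_9\oplus C_9$}
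Every line of $E[p]$, respectively of $E[3]$, is stable, in the second case by Lemma \ref{nine}. But complex conjugation has eigenvalues $1$ and $-1$, so it preserves only two lines.

\grp{$C_2\oplus C_{16}$, $C_4\oplus C_8$}
Lemma \ref{two} gives $T_2\subseteq E(F)$, contrary to Theorem \ref{quad}.

\grp{$C_6\oplus C_{12}$}
The Weil pairing gives $F=\Q(\sqrt{-3})$. Also $\sqrt\Delta\in K$, so $-\Delta$ is not a rational square. Lemma \ref{two} therefore gives $T_2\subseteq E(F)$. A stable line of $E[3]$ exists by Lemma \ref{ord3}, and it lies in $E(F)$ too. This contradicts Lemma \ref{descent}(c).

\grp{$C_2\oplus C_{30}$}
As in the case $C_{42}$, we may assume that $E(F)$ contains a stable cyclic group $Y$ of order $15$, that $v_2(j)<0$, and that $v_2(\Delta)$ is odd. Since $E[2]\subseteq T$, we have $F=\Q(\sqrt\Delta)$, which is ramified at $2$. Choose an element of inertia at $2$ that is nontrivial on $F$. It acts on $E[15]$ as a sign $\varepsilon$ times a unipotent matrix, so it acts on $Y$ as $\varepsilon$. Hence $E$ or $E^\Delta$ has a rational point of order $15$, contrary to Theorem \ref{mazur}.

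\grp{$C_3\oplus C_{15}$, $C_3\oplus C_{21}$}
Let $p=5$ or $7$ respectively, and let $Z\subset E[3]$ be a stable line. There is no $9p$-isogeny, so $Z$ is the only one. By Lemma \ref{cubes}(a), $K$ contains a pure cubic field, and $F=\Q(\sqrt{-3})$. By Lemma \ref{fields}, $E(F)$ has a point of order $p$. After twisting by $-3$ if necessary, which does not change $T$, there is a rational point of order $p$. The characters of $G_\Q$ on $Z$ and on $E[3]/Z$ factor through $\Gal(F/\Q)$. Their product is nontrivial, so one of them is trivial. Thus $E$ or $E/Z$ has a rational point of order $3p$, contrary to Theorem \ref{mazur}.
\end{proof}

\begin{theorem}\label{last}
The group $T$ contains neither $C_3\oplus C_{18}$ nor $C_{36}$.
\end{theorem}

\begin{proof}
We exclude the first group, and then reduce the second to it.

\grp{$C_3\oplus C_{18}$}
Let $M\cong C_3\oplus C_9$ be a subgroup of $T$, and suppose that $T_2\ne0$. The line $Z=3M$ is stable by Lemma \ref{nine}. So is $M$, which is the preimage of $Z$ under multiplication by $3$. Let $\Delta'$ be the discriminant of $E'=E/Z$. All points of $E[3]$ and of $E'[3]=M/Z$ are $K$-rational, so $K$ contains $\sqrt{-3}$ and the cube roots of $\Delta$ and $\Delta'$.

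We claim that $K$ contains a pure cubic field $L$. This is clear unless $\Delta\sim\Delta'\sim1$. In that case $j=0$ by Lemma \ref{cubes}, and the isogeny class of $E$ contains a $27$-isogeny. As there is no $54$-isogeny, a point of order $2$ in $T$ is not rational. On a curve $y^2=x^3+d$, such a point generates a pure cubic field. This proves the claim, and $K=L(\sqrt{-3})$.

Every $2$-adic unit is a cube, so the primes of $K$ above $2$ have residue field $\F_4$. Good reduction at such a prime would give $|M|\le9$, and additive reduction would give $|M|\le4$. As $|M|=27$, we conclude that
\begin{equation}\label{neg}
v_2(j)<0.
\end{equation}
Let $y^2+axy+by=x^3$ be the twist of $E$ used in \eqref{three}. Its points of order $2$ are the points $(-z^2,z^3)$ with
\begin{equation}\label{cubic}
2z^3-az^2+b=0.
\end{equation}

\emph{Suppose first that \eqref{cubic} has a rational root.} If $\Delta'\sim1$, then $M$ contains a stable cyclic group of order $9$. If $\Delta\sim1$, there is a stable line $D\ne Z$ in $E[3]$, and $M/D$ is such a group on $E/D$. In either case its points are $F$-rational by Lemma \ref{fields}. A twist then has a rational point of order $18$, contrary to Theorem \ref{mazur}. So neither discriminant is a rational cube. Both are cubes in $K$, and hence $\Delta\sim(\Delta')^{\pm1}$.

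Rescale so that the rational root is $z=1$. Then $a=b+2$ and $a^3-27b=(b-1)^2(b+8)$. By \eqref{three},
\[
\frac{b+8}{b-1}\sim b^{\pm1},\qquad b\not\sim1.
\]
Choose a prime $\ell$ with $3\nmid v_\ell(b)$. The left side has valuation $0$ if $\ell$ is odd or $v_\ell(b)<0$. It has valuation $3$ if $\ell=2$ and $v_2(b)>3$. So $\ell=2$ and $v_2(b)\in\{1,2\}$. But then \eqref{three} gives $v_2(c_4)\ge4$ and $v_2(\Delta)=4v_2(b)\le8$. Thus $j=c_4^3/\Delta$ contradicts \eqref{neg}.

\emph{Suppose now that \eqref{cubic} is irreducible.} It has a root in the Galois field $K$, whose cubic subfields are not Galois. So $K=\Q(E[2])$ and $\Q(\sqrt\Delta)=\Q(\sqrt{-3})$. We may therefore write $\Delta=-27b^4\delta^2$ with $\delta\in\Q^\times$, that is,
\[
a^3=27b(1-\delta^2).
\]
Here $a\ne0$ by \eqref{neg}, so $\delta\ne\pm1$ and $b\sim(1-\delta^2)^{-1}$. The substitution $w=b/z$ turns \eqref{cubic} into $w^3-abw+2b^2=0$. By Cardano's formula, $K$ is generated over $\Q(\sqrt{-3})$ by a cube root of
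\[
-b^2(1+\delta)\sim\theta,\qquad\text{where }\theta=\frac{1-\delta}{1+\delta}.
\]
Both $\Delta'\sim b$ and $\Delta\sim b\delta^2$ are cubes in $K$. So $\delta$ and $1-\delta^2$ are powers of $\theta$ modulo rational cubes. At every prime where $\delta$ is not a unit, $\theta$ is a unit. Hence $\delta$ is a cube. According as $1-\delta^2\sim1$, $\theta$ or $\theta^{-1}$, the number $1-\delta^2$, $1+\delta$ or $1-\delta$ is also a nonzero cube. Each possibility contradicts Theorem \ref{fermat}.

\grp{$C_{36}$}
By Lemma \ref{four}, $E$ has a rational point of order $2$ and no $9$-isogeny. A point of order $9$ in $T$ therefore falls under case (ii) of Lemma \ref{nine}. So a twist of $E$ acquires $C_3\oplus C_{18}$ over the sextic field $L(\sqrt{-3})$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We combine Theorems \ref{cyclic}, \ref{noncyclic} and \ref{last}. The part of $T$ of order prime to $6$ is trivial, or is $C_p$ with $p\in\{5,7,13\}$. If $p=13$, then $T\cong C_{13}$. If $p\in\{5,7\}$, then $2T_2=0$ and $|T_3|\le3$. Since $C_{42}$ and $C_2\oplus C_{30}$ are excluded, $T$ is one of $C_p$, $C_{2p}$, $C_2\oplus C_{2p}$, $C_{3p}$ and $C_{30}$.

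Otherwise $T=T_2\oplus T_3$, where $T_3$ embeds in $C_3\oplus C_9$. The possibilities are as follows.
\[
\begin{array}{l|l|l}
T_3 & T_2\text{ embeds in} & \text{excluded groups used}\\ \hline
0 & C_{16},\ C_2\oplus C_8\text{ or }C_4\oplus C_4 & C_{32},\ C_2\oplus C_{16},\ C_4\oplus C_8\\
C_3 & C_4\oplus C_4 & C_{24}\\
C_3\oplus C_3 & C_4\text{ or }C_2\oplus C_2 & C_{24},\ C_6\oplus C_{12}\\
C_9 & C_2\oplus C_2 & C_{36}\\
C_3\oplus C_9 & 0 & C_3\oplus C_{18}
\end{array}
\]
Every group obtained in this way is on the list.
\end{proof}

\end{document}
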